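\documentclass[12pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}

\begin{document}

\title{A Short Proof of the Hybrid Capacity Bound \\ for the Gaussian Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Gaussian interference channel (GIC) with more than two users, few computable upper bounds on the sum capacity are informative at finite signal-to-noise ratio (SNR). One of them is the hybrid genie-aided bound of Nam, whose derivation matches eighteen multi-letter entropies in pairs and incurs a penalty term from a conditional worst additive noise lemma. In this work, we give a short, self-contained proof of this bound for the three-user GIC with arbitrary complex coefficients. We measure every entropy by its deficit from the value under Gaussian inputs. Each user then contributes a single inequality, and the deficits telescope over the users. The proof covers both parameter sets of the original theorem at once. It also shows that the penalty term can be deleted, thanks to a two-sided version of the worst additive noise lemma. The same argument applies to the $K$-user symmetric GIC.
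\end{abstract}

\section{Introduction}
\label{sec:intro}

Upper bounds on the sum capacity of the Gaussian interference channel (GIC) tell us how much can be gained from any form of interference management. Many of them are obtained by handing the receivers a genie signal and showing that Gaussian inputs maximize the resulting sum of mutual informations. The second step is the laborious one. The sum contains entropies of unknown codewords with both signs, and every negative term has to be offset by a positive one. The bookkeeping grows with the number of users and of genie signals. This paper simplifies that step for the central result of Nam \cite[Thm.~3]{Nam15}, the \emph{hybrid genie-aided bound}.

\subsection{Prior Works}

For two users, genie-aided bounds were given by Kramer \cite{Kra04} and by Etkin, Tse, and Wang \cite{Etk08}. Their refinements in \cite{Ann09,Sha09,Mot09} determine the sum capacity under noisy interference. Extensions to more users appear in \cite{Ann09,Tun11}. Nam and Caire \cite{Nam12} introduced the change-of-interference genie, which reveals a noisy copy of the interference, and Nam \cite{Nam15a} combined it with an Etkin-type genie by time sharing.

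The hybrid bound of \cite{Nam15} carries this combination to three users. Its $K$-user symmetric version \cite[Thm.~6]{Nam15} is the basis of the large-$K$ analysis in that paper. The three-user proof expands nine mutual informations and groups eighteen entropies into nine differences, with a different grouping for each of two parameter sets. It calls on four auxiliary results: an entropy identity \cite[Lem.~1]{Nam15}, the Gaussian maximality of conditional entropy \cite{Tho87}, the worst additive noise lemma \cite{Dig01}, and a conditional version of that lemma \cite{Nam12}, \cite[Lem.~1]{Nam15a}. The last of these requires further noise variables and leaves a penalty term in the bound.

Later genie-aided converses address other questions, such as the optimality of interference decoding \cite{Cha19} or of treating interference as noise over finite alphabets \cite{Qu26}. We are not aware of another proof of the hybrid bound.

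\subsection{Contributions}

We keep Nam's genie signals and his averaging over three kinds of side information, and we replace the single-letterization. Our proof works with one quantity, the entropy deficit $\Delta$, and two of its properties.
\begin{itemize}
\item The deficit cannot increase when an observation is discarded or noise is added (Lemma~\ref{lem:mono}). This follows directly from the maximum entropy property of the Gaussian law.
\item The deficit is superadditive over two observations that have no input in common, even when their noises are correlated (Lemma~\ref{lem:two}).
\end{itemize}
These give one inequality for each user $k$, whose error term has the form $\Theta_{k+1}-\Theta_k$. Summing over $k$ finishes the proof. There is no conditional worst additive noise lemma, no second grouping, and no penalty term, so the result (Theorem~\ref{thm:3}) contains \cite[Thm.~3]{Nam15}. Both lemmas are proved in full. The second is needed only to get rid of the penalty (Remark~\ref{rem:pen}).

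The deficit is a variant of the familiar non-Gaussianity, or negentropy (see, e.g., \cite{Car03}), and Lemma~\ref{lem:mono} restates known facts in this language. We have not found Lemma~\ref{lem:two} in the literature, but the tools in its proof are known. They are Rosenblatt's map \cite{Ros52}, used as in Talagrand's transportation inequality \cite{Tal96} and Rioul's proof of the entropy power inequality \cite{Rio17}, and the idea of lower-bounding a mutual information by making one argument Gaussian \cite{Bow14,Pai17}.

\subsection{The Organization of the Paper}

Section~\ref{sec:CM} fixes the model. Section~\ref{sec:3IC} states and proves the three-user bound, Section~\ref{sec:KIC} turns to $K$ users, and Section~\ref{sec:con} concludes. Results of \cite{Nam15} are quoted from its arXiv version.

\emph{Notations}: Logarithms are natural, and $X^n$ is a sequence of length $n$. We write $\sigma_X^2$ for a variance and $\sigma^2_{X|Y}$ for the conditional variance of $X$ given $Y$ when $(X,Y)$ is Gaussian. All complex Gaussian vectors are centered and circularly symmetric.

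\section{Channel Model}
\label{sec:CM}

Receiver $k$ of the $K$-user complex GIC observes
\begin{align}
  Y_k=X_k+J_k+Z_k, \qquad J_k=\sum_{i\ne k}h_{ki}X_i ,
\end{align}
where the coefficients $h_{ki}\in\mathbb{C}$ are constant and $Z_k\sim\CN(0,1)$. User indices are read modulo $K$. The transmitters encode independent uniform messages into codewords with $\|X_k^n\|^2\le nP_k$, where $P_k>0$. The sum capacity $C_{\rm sum}$ is the supremum of $\sum_kR_k$ over the rate tuples achievable with vanishing average error probability.

All noises in this paper, including auxiliary ones, are jointly Gaussian, independent and identically distributed (i.i.d.) over time, and independent of the inputs. A subscript $G$ means that the inputs are replaced by independent $X_{kG}\sim\CN(0,P_k)$.

By Fano's inequality, to prove $C_{\rm sum}\le\Gamma$ it suffices to show that
\begin{align}\label{eq:goal}
  \sum_{k=1}^K I(X_k^n;Y_k^n)\le n\Gamma
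\end{align}
for all $n$ and all independent inputs with $\E\|X_k^n\|^2\le nP_k$. We may subtract the means of the inputs. We may also replace each $X_k^n$ by $\sqrt{1-\delta}\,X_k^n+\sqrt{\delta}\,X_{kG}^n$, with $X_{kG}^n$ an independent i.i.d.\ sequence, and let $\delta\downarrow0$ at the end, because mutual information is lower semicontinuous under weak convergence of the joint law \cite{Pos75}. From now on, we fix $n$ and centered inputs of this type. The Gaussian component serves only to keep all entropies finite when a noise covariance is singular.

\section{Three-User Gaussian Interference Channel}
\label{sec:3IC}

\subsection{Hybrid Genie-Aided Bound}

Let $K=3$. The genie signals of \cite{Nam15} are
\begin{align}\label{eq:genie}
  U_k=J_k+W_k, \qquad S_k=J_{k-1}+N_k, \qquad \sigma^2_{W_k}\le1,\quad \sigma^2_{N_k}\le1,
\end{align}
where each of the noises $W_k$ and $N_k$ has an arbitrary correlation with $Z_k$. Let $a_k=h_{k-1,k+1}$ and $b_k=h_{k,k+1}$ be the coefficients of $X_{k+1}$ in $S_k$ and in $Y_k$, respectively.

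\begin{thm}\label{thm:3}
Suppose that, for each $k=1,2,3$,
\begin{align}\label{eq:C1}
  \sigma^2_{W_k|Z_k-W_k}\ge\sigma^2_{N_{k+1}}
  \quad\text{or}\quad
  \sigma^2_{W_k|Z_k-W_k}\ge\sigma^2_{W_k},
\end{align}
and
\begin{align}\label{eq:C2}
  \sigma^2_{N_k|Z_k-b_ka_k^{-1}N_k}\ge|a_k|^2\sigma^2_{Z_{k+1}-W_{k+1}}
  \quad\text{or}\quad
  \sigma^2_{Z_k|N_k-a_kb_k^{-1}Z_k}\ge|b_k|^2\sigma^2_{Z_{k+1}-W_{k+1}},
\end{align}
where the two alternatives in \eqref{eq:C2} presuppose $a_k\ne0$ and $b_k\ne0$, respectively. Then
\begin{align}\label{eq:bound}
  C_{\rm sum}\le\frac13\sum_{k=1}^3\Big\{
  I(X_{kG};Y_{kG})+I(X_{kG};Y_{kG}|U_{kG})+I(X_{kG};Y_{kG},S_{kG}|X_{(k-1)G})\Big\}.
\end{align}
The same holds for each of the $3!$ labelings of the users.
\end{thm}

The bound in \cite[Thm.~3]{Nam15} is the right-hand side of \eqref{eq:bound} plus a penalty $\min\{I_0,I_1\}$. There, $I_0$ applies when the first alternatives in \eqref{eq:C1} and \eqref{eq:C2} hold for all $k$, and $I_1$ applies when the second alternatives do. Both are averages of mutual informations and hence nonnegative. Theorem~\ref{thm:3} therefore implies that result for all of its channels and parameters.

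\subsection{Entropy Deficit}

This subsection is valid for any $K$. A \emph{signal} is a linear combination of the inputs, and an \emph{observation} is a signal plus a noise. Since the inputs are centered and independent, every observation $B$ satisfies
\begin{align}\label{eq:mom}
  \E\|B^n\|^2\le n\sigma^2_{B_G}, \qquad\text{and hence}\qquad h(B^n)\le nh(B_G).
\end{align}
For a list $A$ of linearly independent observations, define the \emph{deficit}
\begin{align}
  \Delta(A)=nh(A_G)-h(A^n).
\end{align}
An invertible linear map adds the same constant to both terms, so $\Delta(A)$ depends only on the linear span of $A$. For an arbitrary list, we evaluate $\Delta$ on a basis of its span, with $\Delta(0)=0$.

Let $A^\circ$ be the list obtained by deleting the $X_k$ term from each entry of $A$. If $I(X_{kG};A_G)<\infty$, then $X_k$ is not in the span of $A$, so the deletion takes a basis to a basis. For a basis, we have $I(X_k^n;A^n)=h(A^n)-h((A^\circ)^n)$, and likewise for Gaussian inputs. Hence
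\begin{align}\label{eq:excess}
  I(X_k^n;A^n)=nI(X_{kG};A_G)+\Delta(A^\circ)-\Delta(A).
\end{align}

\begin{lem}\label{lem:mono}
Let $A$ be a list of observations, $B$ an observation, $T$ a signal, $N,N',Z$ noises, and $c\in\mathbb{C}$.
\begin{enumerate}
\item[(a)] $0\le\Delta(A)\le\Delta(A,B)$, and $\Delta(A)=\Delta(A,B)$ if $B$ is a noise independent of $A$.
\item[(b)] $\Delta(T+N)\le\Delta(T+N')$ if $\sigma^2_N\ge\sigma^2_{N'}$.
\item[(c)] $\Delta(cT+Z,\,T+N)\le\Delta(T+N')$ if $\sigma^2_{N|Z-cN}\ge\sigma^2_{N'}$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
(a) We may assume that $B$ is outside the span of $A$. After subtracting an element of that span, we may also assume that $B_G$ is independent of $A_G$. Then
\[
  \Delta(A,B)-\Delta(A)=nh(B_G)-h(B^n|A^n).
\]
This is nonnegative by \eqref{eq:mom}, and it is zero if $B$ is a noise independent of $A$. Adding the entries of $A$ one at a time gives $\Delta(A)\ge0$.

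(b) Only the variances of the noises matter, so we may take $N=N'+D$ with $D$ independent of $N'$. By (a), $\Delta(T+N)\le\Delta(T+N,D)=\Delta(T+N',D)=\Delta(T+N')$.

(c) Put $D=Z-cN$ and $V=N-\E[N|D]$. The pair has the same span as $(T+V,D)$, and $V$ is independent of $D$. By (a), its deficit equals $\Delta(T+V)$. Since $\sigma_V^2=\sigma^2_{N|D}$, (b) applies.
\end{IEEEproof}

Parts (a), (b), and (c) play the roles of \cite[Lem.~1]{Tho87}, the worst additive noise lemma \cite{Dig01}, and \cite[Lem.~1]{Nam15}, respectively. The worst additive noise lemma says that Gaussian inputs minimize the mutual information between a noise and an observation. The next lemma allows a signal on both sides.

\begin{lem}\label{lem:two}
Let $T\ne0$ and $T'$ be signals with no input in common, and let $N,N'$ be arbitrarily correlated noises. Then $A=T+N$ and $B=T'+N'$ satisfy $I(A^n;B^n)\ge nI(A_G;B_G)$. Equivalently,
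\[
  \Delta(A,B)\ge\Delta(A)+\Delta(B).
\]
\end{lem}

\begin{IEEEproof}
The proof is given in Appendix~\ref{app:two}.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:3}}

Let $\Gamma_k$ be the expression in braces in \eqref{eq:bound}, which we may assume to be finite. Put
\[
  F_k=Y_k-U_k=X_k+Z_k-W_k, \qquad Y_k'=Y_k-h_{k,k-1}X_{k-1}.
\]
By the independence of the inputs, $I(X_k^n;Y_k^n)\le I(X_k^n;A^n)$ for each of the three lists $A=Y_k$, $A=(Y_k,U_k)$, and $A=(Y_k',S_k)$. The three values of $I(X_{kG};A_G)$ add up to $\Gamma_k$, since $U_k$ does not involve $X_k$ and $S_k$ does not involve $X_{k-1}$. Moreover, $(Y_k,U_k)$ has the same span as $(F_k,U_k)$. Thus \eqref{eq:excess} gives
\begin{align}
  3I(X_k^n;Y_k^n)-n\Gamma_k\le\;&\Delta(J_k+Z_k)+\Delta(J_k+Z_k,\,J_k+W_k)\label{eq:L1}\\
  &+\Delta(b_kX_{k+1}+Z_k,\;a_kX_{k+1}+N_k)\label{eq:L2}\\
  &-\Delta(Y_k)-\Delta(F_k,U_k)-\Delta(Y_k',S_k).\label{eq:L3}
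\end{align}
We bound the three lines on the right in turn.
\begin{itemize}
\item Line \eqref{eq:L1} is at most $\Delta(U_k)+\Delta(S_{k+1})$. Indeed, $U_k=J_k+W_k$ and $S_{k+1}=J_k+N_{k+1}$. By \eqref{eq:C1} and Lemma~\ref{lem:mono}(c), the second term of the line is at most one of these two deficits. By \eqref{eq:genie} and Lemma~\ref{lem:mono}(b), the first term is at most the other.
\item Line \eqref{eq:L2} is at most $\Delta(F_{k+1})$. Under the first alternative in \eqref{eq:C2}, this is Lemma~\ref{lem:mono}(c) with $T=a_kX_{k+1}$, $c=b_k/a_k$, and $T+N'=a_kF_{k+1}$. Under the second, interchange $(a_k,N_k)$ and $(b_k,Z_k)$.
\item Line \eqref{eq:L3} is at most $-\Delta(F_k)-\Delta(U_k)-\Delta(S_k)$, by Lemma~\ref{lem:two} for the middle term and Lemma~\ref{lem:mono}(a) for the other two.
\end{itemize}
With $\Theta_k=\Delta(S_k)+\Delta(F_k)$, we have shown that
\begin{align}
  3I(X_k^n;Y_k^n)\le n\Gamma_k+\Theta_{k+1}-\Theta_k .
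\end{align}
Summing over $k$ gives \eqref{eq:goal} with $\Gamma=\frac13\sum_k\Gamma_k$. The labeling of the users was arbitrary, so the proof is complete. \hfill$\blacksquare$

\begin{rem}\label{rem:pen}
The penalty stated in \cite[Thm.~3]{Nam15} is the average of $I(U_{kG};Y_{kG}+\tilde V_k)$. Here $\tilde V_{k+1}$ is an independent noise whose variance, added to $\sigma^2_{Z_{k+1}-W_{k+1}}$, makes \eqref{eq:C2} an equality. The entropy differences in the proof there evaluate instead to $I(U_{kG};F_{kG}+\tilde V_k)$, which is not the same in general. Theorem~\ref{thm:3} implies both versions.

The second version does not even need Lemma~\ref{lem:two}. Put $\tilde F_k=F_k+\tilde V_k$. Line \eqref{eq:L2} is at most $\Delta(\tilde F_{k+1})$ by Lemma~\ref{lem:mono}(c), while Lemma~\ref{lem:mono}(a) and $I(\tilde F_k^n;U_k^n)\ge0$ give
\[
  \Delta(F_k,U_k)=\Delta(\tilde F_k,U_k,\tilde V_k)\ge\Delta(\tilde F_k,U_k)
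  \ge\Delta(\tilde F_k)+\Delta(U_k)-nI(U_{kG};\tilde F_{kG}).
\]
The sum then telescopes with $\tilde F_k$ in place of $F_k$.
\end{rem}

\section{$K$-User Gaussian Interference Channel}
\label{sec:KIC}

\subsection{Symmetric Case}

Let $K\ge3$, $P_k=P$, and $h_{ki}=g\in\mathbb{C}$ for all $i\ne k$. Define $U_k$ and $S_k$ by \eqref{eq:genie}. The pairs $(Z_k,W_k)$ are taken to have a common law, which is also the convention in the proof of \cite[Thm.~6]{Nam15}. The following is that theorem with its penalty term deleted.

\begin{thm}\label{thm:K}
Suppose that
\begin{subequations}
\begin{align}
  \sigma^2_{W_1|Z_1-W_1}&\ge\sigma^2_{N_2},\label{eq:K1}\\
  \sigma^2_{N_k|Z_k-N_k}&\ge\sigma^2_{N_{k+1}},\qquad 2\le k\le K-2,\label{eq:K2}\\
  \sigma^2_{N_{K-1}|Z_{K-1}-N_{K-1}}&\ge|g|^2\sigma^2_{Z_K-W_K}.\label{eq:K3}
\end{align}
\end{subequations}
Then
\begin{align}\label{eq:Kbound}
  C_{\rm sum}\le I(X_{1G};Y_{1G})+\sum_{k=2}^{K-1}I(X_{kG};Y_{kG},S_{kG}|X_{1G},\ldots,X_{(k-1)G})+I(X_{KG};Y_{KG}|U_{KG}).
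\end{align}
\end{thm}

\begin{IEEEproof}
The proof is given in Appendix~\ref{app:K}.
\end{IEEEproof}

\subsection{Asymmetric Case}

A different bound is stated in \cite[Thm.~9]{Nam15} for general $K$ and arbitrary coefficients. We do not reprove it, because it fails as stated. For the symmetric three-user channel, let $W_k$ and $Z_k-W_k$ be independent with variance $1/2$ each, and let $N_k$ be an independent noise of variance $1/2$. For $|g|=1$ this choice is admissible there, and that bound becomes
\begin{align*}
  &I(X_{1G};Y_{1G})+I(X_{3G};Y_{3G}|U_{3G})+I(U_{3G};Y_{3G})\\
  &\qquad+I(X_{2G};S_{2G})+I(X_{2G};Y_{2G}|X_{1G},X_{3G},S_{2G}).
\end{align*}
The second term equals $\log(1+2P)$, and the others remain bounded as $P\to\infty$. For $g=\sqrt{-1}$, however, real inputs cause no interference in the real parts of the outputs and achieve the sum rate $\frac32\log(1+2P)$ \cite{Cad08}. The difficulty lies in the conditioning on $X_3$ in the last term, since $X_2$ and $X_3$ are dependent given $S_2$. No such step occurs in Theorem~\ref{thm:3} or Theorem~\ref{thm:K}.

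\section{Conclusion}
\label{sec:con}

Written in terms of entropy deficits, the hybrid genie-aided bound is a telescoping sum. Each condition on the genie noises says that one deficit is at most another, and superadditivity splits the deficit of the change-of-interference receiver into the two parts needed for cancellation. This proves the three-user bound and its $K$-user symmetric version without their penalty terms. We have not evaluated how much the deletion of the penalty gains after the noise parameters are optimized.

\appendices

\section{Proof of Lemma \ref{lem:two}}
\label{app:two}

We map $A^n$ to a Gaussian vector and show that this vector is at least as correlated with $B^n$ as $A_G$ is with $B_G$.

If $N$ and $N'$ are uncorrelated, both mutual informations vanish. Otherwise, multiply $A$ and $B$ by nonzero constants so that $\sigma_N^2=\E[N'N^*]=2$. Then $N'-N$ is independent of $N$. Regard $A^n,B^n,N^n$ as vectors $\sA,\sB,\sN$ in $\mathbb{R}^m$, where $m=2n$. The vector $\sN$ is standard normal. Since $T$ and $T'$ have no input in common, $\sB-\sN$ is independent of $\sA$. Put $\alpha=\sigma^2_{A_G}/2>1$ and $\beta=\sigma^2_{B_G}/2\ge1$. Then
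\begin{align}\label{eq:A0}
  \E\|\sA\|^2\le m\alpha,\qquad \E\|\sB\|^2\le m\beta,\qquad
  nI(A_G;B_G)=-\frac m2\log\Big(1-\frac1{\alpha\beta}\Big).
\end{align}

Because $\sA$ contains the independent summand $\sN$, the conditional density $p_i(x_i|x_1,\ldots,x_{i-1})$ of $\sA_i$ given the preceding coordinates is positive and continuous. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Rosenblatt's map is defined by
\[
  \Phi(\psi_i(x))=\int_{-\infty}^{x_i}p_i(t|x_1,\ldots,x_{i-1})\,dt .
\]
Each $\xi_i=\psi_i(\sA)$ is standard normal given $\sA_1,\ldots,\sA_{i-1}$, so $\xi=(\xi_1,\ldots,\xi_m)$ is a standard normal vector. Write $\psi_i'=\partial\psi_i/\partial x_i$. Differentiation gives $\psi_i'=p_i/\varphi(\psi_i)>0$, and therefore
\begin{align}\label{eq:A1}
  \sum_{i=1}^m\E\log\psi_i'(\sA)=h(\xi)-h(\sA)\ge-\frac m2\log\alpha .
\end{align}

For a standard normal variable $\nu$ and an increasing $C^1$ function $f$, Gaussian integration by parts gives $\E[\nu f(\nu)]=\E f'(\nu)$. No growth condition is needed, as one sees by applying Tonelli's theorem to $\nu\int_0^\nu f'(t)\,dt\ge0$. We use this with $\nu=\sN_i$, conditionally on $T^n$ and the other coordinates of $\sN$, to get $\E[\xi_i\sN_i]=\E\psi_i'(\sA)$. Since $\xi$ is centered and independent of $\sB-\sN$, Jensen's inequality and \eqref{eq:A1} yield
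\[
  \E\langle\xi,\sB\rangle=\E\langle\xi,\sN\rangle=\sum_{i=1}^m\E\psi_i'(\sA)
  \ge m\exp\Big(\frac1m\sum_{i=1}^m\E\log\psi_i'(\sA)\Big)\ge\frac m{\sqrt\alpha}.
\]
With $\lambda=1/(\beta\sqrt\alpha)$, it follows that
\[
  \E\|\xi-\lambda\sB\|^2\le m\Big(1-\frac{2\lambda}{\sqrt\alpha}+\lambda^2\beta\Big)=m\Big(1-\frac1{\alpha\beta}\Big).
\]
As the Gaussian law maximizes entropy for a given second moment,
\[
  I(\sA;\sB)\ge I(\xi;\sB)\ge h(\xi)-h(\xi-\lambda\sB)\ge-\frac m2\log\Big(1-\frac1{\alpha\beta}\Big).
\]
By \eqref{eq:A0}, this is the claim. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:K}}
\label{app:K}

Let $\Gamma$ be the right-hand side of \eqref{eq:Kbound}, assumed finite. Put $r_k=I(X_k^n;Y_k^n)$, $F_k=X_k+Z_k-W_k$, and $T_k=g\sum_{i=k}^KX_i$, so that $T_2=J_1$.

For user $1$, apply \eqref{eq:excess} to $Y_1$ and to $(Y_1,U_1)$. By Lemma~\ref{lem:mono} and \eqref{eq:K1}, we have $\Delta(J_1+Z_1)\le\Delta(U_1)$ and $\Delta(J_1+Z_1,U_1)\le\Delta(T_2+N_2)$. By Lemma~\ref{lem:two}, $\Delta(Y_1,U_1)\ge\Delta(F_1)+\Delta(U_1)$. Since $\Delta(Y_1)\ge0$,
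\begin{align}\label{eq:B1}
  2r_1\le nI(X_{1G};Y_{1G})+nI(X_{1G};Y_{1G}|U_{1G})+\Delta(T_2+N_2)-\Delta(F_1).
\end{align}

For $2\le k\le K-1$, conditioning on $X_1,\ldots,X_{k-1}$ reduces $(Y_k,S_k)$ to $(X_k+T_{k+1}+Z_k,\,T_k+N_k)$. Applying \eqref{eq:excess} and Lemma~\ref{lem:mono}(a) to this pair gives
\begin{align}\label{eq:B2}
  r_k\le\;& nI(X_{kG};Y_{kG},S_{kG}|X_{1G},\ldots,X_{(k-1)G})\nonumber\\
  &+\Delta(T_{k+1}+Z_k,\,T_{k+1}+N_k)-\Delta(T_k+N_k).
\end{align}
By Lemma~\ref{lem:mono}(c) with \eqref{eq:K2} and \eqref{eq:K3}, the first deficit is at most $\Delta(T_{k+1}+N_{k+1})$ for $k\le K-2$, and at most $\Delta(gF_K)\le\Delta(F_K)$ for $k=K-1$. Adding \eqref{eq:B1} and \eqref{eq:B2}, and using $I(X_{1G};Y_{1G}|U_{1G})=I(X_{KG};Y_{KG}|U_{KG})$, we obtain
\[
  2r_1+r_2+\cdots+r_{K-1}\le n\Gamma+\Delta(F_K)-\Delta(F_1).
\]
Since the channel is symmetric, we may apply this inequality to each of the $K$ cyclic shifts of $(X_1^n,\ldots,X_K^n)$ and add the results. The deficits cancel because $Z_1-W_1$ and $Z_K-W_K$ have the same variance. Each $r_k$ receives total weight $K$, so \eqref{eq:goal} follows. \hfill$\blacksquare$

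\end{document}
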